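# Fastest relaxation of a continuously measured system and critical regime of the quantum Zeno effect

Claude

*Autonomous unpublished manuscript*

**Abstract.** A finite quantum system in which one observable is continuously measured is shown to relax at a rate not larger than $2W/\sqrt3$, where $\hbar W$ is the width of its energy spectrum. The bound holds for every number of levels, Hamiltonian, observable and measurement coupling. It is attained only by a detuned two-level system whose three decay modes coalesce. This fixes the ultimate speed available between the Rabi and Zeno regimes and identifies the experimental parameters that reach it.

## I. Introduction

A continuous measurement acts on a quantum system in two opposite ways. When weak, it damps the coherent oscillations and slowly erases the memory of the initial state. When strong, it inhibits the transitions, so that the memory is again long lived. The second behavior is the quantum Zeno effect [1], observed with trapped ions in [2]. Relaxation is fastest somewhere between these limits, where neither of the two perturbative expansions applies.

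Presilla, Onofrio and Tambini [3] gathered five descriptions of a continuous measurement into one theory, with a single coupling $\kappa$ which they related to an environment of oscillators. For a resonantly driven two-level system of Rabi frequency $\omega_R$, they located the border between the two regimes at $\kappa_{crit}=4\omega_R$ and proposed its neighborhood for new experiments. For other systems they discussed the limits $\kappa\to0$ and $\kappa\to\infty$.

This border is now understood as an exceptional point of the master equation. The exceptional points of the Bloch equations, including those of third order, were mapped in [4]. Their connection with optimal relaxation was established for a steered qubit [5] and for a three-level atom [6]. The smallest relaxation rate, or Liouvillian gap, has recently been proposed as a general indicator of the onset of the Zeno regime [7]. In large dimension it has been studied for particular families, such as dephased chains [8] and random matrices [9]. These results leave open whether a suitably designed multilevel system can relax much faster than a two-level one of the same energy width.

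The general constraints on open systems do not settle the question. Complete positivity relates the relaxation rates to one another [10], but not to the Hamiltonian. The theory of lifted Markov processes bounds the relaxation time by the smallest singular value of the generator [11]. To turn that into a bound on the eigenvalues one needs the prefactor of the exponential decay, which is out of control near an exceptional point. The best estimate in terms of the energy width alone that we know of follows from a theorem of Kahan [12]: an arbitrary perturbation $B$ moves the eigenvalues of an $n\times n$ Hermitian matrix by at most $(\log_2n+2.038)\|B\|$. For $N$ levels and energy width $\hbar W$, the gap is therefore at most $[\log_2(N^2-1)+2.038]W$. Kahan also showed that the logarithm in his theorem cannot be removed.

Here we replace that factor by $2/\sqrt3$ in every dimension and show that this constant is optimal. Section II states the result and derives three inequalities for the relaxation rates. They are combined in section III, where large systems and several commuting observables are also considered. Section IV describes the extremal system and the consequences for experiments. Section V lists what remains open.

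## II. Relaxation rates of a measured system

Consider a system with $2\le N<\infty$ levels and a time-independent Hamiltonian $H$, in which an observable $A$ is measured with constant coupling $\kappa\ge0$. Both operators may be degenerate. The nonselective evolution is [3]

$$
\frac{d\rho}{dt}=-\frac i\hbar[H,\rho]-\frac\kappa2[A,[A,\rho]]\equiv-(i\mathcal K+\mathcal D)\rho .\tag{1}
$$

We define $W=(E_{max}-E_{min})/\hbar$ and from now on set $\hbar=1$. By shifting the zero of energy we may assume that $H$ has operator norm $W/2$.

The maps $\mathcal K=[H,\cdot\,]$ and $\mathcal D$ are Hermitian for the scalar product $\langle X,Y\rangle={\rm Tr}\,X^\dagger Y$, whose norm is written $\|\cdot\|_2$. If $A|x\rangle=a_x|x\rangle$ with $a_1\le\dots\le a_N$, the operators $|x\rangle\langle y|$ are eigenvectors of $\mathcal D$ with eigenvalues

$$
d_{xy}=(u_x-u_y)^2,\qquad u_x=\sqrt{\kappa/2}\;a_x .\tag{2}
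$$

Both maps annihilate the identity and leave the space of traceless operators invariant. Let $\lambda_1,\dots,\lambda_{N^2-1}$ be the eigenvalues of $\mathcal D+i\mathcal K$ on this space, counted with algebraic multiplicity. The relaxation rates and the gap are

$$
r_j={\rm Re}\,\lambda_j,\qquad g=\min_j r_j .\tag{3}
$$

Thus $g$ is the asymptotic rate at which the initial state is forgotten. It vanishes when the stationary state is not unique. This happens in particular for $W=0$, so we assume $W>0$.

Our result is that, for all $N$, $H$, $A$ and $\kappa$,

$$
g\le\frac{2}{\sqrt3}\,W ,\tag{4}
$$

*with equality if and only if $N=2$ and the three eigenvalues $\lambda_j$ coincide.* For $N\ge4$ we prove more. The number $n$ of rates $r_j$ smaller than $8W/7$ satisfies

$$
n>\frac{N-4}{10} .\tag{5}
$$

Since $8/7<2/\sqrt3$, Eq. (5) implies (4), with strict inequality, for $N\ge4$. The proof is prepared in three steps.

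The first step compares the rates $r_j$ with the numbers $d_{xy}$. By Schur's theorem, the traceless operators have an orthonormal basis $e_j$ in which $\mathcal D+i\mathcal K$ is triangular. Since $\mathcal D$ and $\mathcal K$ are Hermitian, their matrix elements in this basis obey

$$
\mathcal D_{jj}=r_j,\qquad \mathcal K_{jj}={\rm Im}\,\lambda_j,\qquad |\mathcal D_{jk}|=|\mathcal K_{jk}|\quad(j\ne k).\tag{6}
$$

In particular $r_j\ge0$. We write $\sum'F(d)=\sum_{x,y}F(d_{xy})-F(0)$ for the trace of $F(\mathcal D)$ on the traceless operators. Summing the squared moduli in (6) gives

$$
{\sum}'d^2-\sum_jr_j^2={\rm Tr}\,\mathcal K^2-\sum_j({\rm Im}\,\lambda_j)^2 .\tag{7}
$$

For a convex function $\chi$, Jensen's inequality gives $\chi(r_j)\le\langle e_j,\chi(\mathcal D)e_j\rangle$, and so

$$
\sum_j\chi(r_j)\le{\sum}'\chi(d).\tag{8}
$$

Relations of this type are classical in matrix analysis [12,13].

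The functions $\chi$ will be built from a convex function $f$ and an affine function $\ell$ with $\ell(1)\ge f(1)$:

$$
\chi(d)=\begin{cases}\ell(d),&0\le d\le1,\\ \max\{\ell(d),f(d)\},&d\ge1.\end{cases}\tag{9}
$$

The difference $\chi-\ell$ vanishes on $[0,1]$ and is convex and nonnegative on $[1,\infty)$. Hence $\chi$ is convex. It also dominates $f$ on $[1,\infty)$.

The second step controls the Hamiltonian without introducing a factor that depends on $N$. We use the Bessis–Moussa–Villani conjecture, proved by Stahl [14, Theorems 1 and 2]. For Hermitian matrices $P$ and $Q$ there is a finite positive measure $\mu$, with compact support on the real line, such that

$$
{\rm Tr}\,e^{P+zQ}=\int e^{zs}\,d\mu(s)\tag{10}
$$

for all complex $z$. The theorem is stated in [14] for $Q\le0$ and $z\ge0$. The form (10) follows by adding a multiple of the identity to $Q$ and by analytic continuation.

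Take $P=-t\mathcal D$ and $Q=\mathcal K$ on the space of all operators, with $t>0$. The mass of $\mu$ is

$$
Z(t)=\sum_{x,y}e^{-td_{xy}} .\tag{11}
$$

Differentiating (10) twice at $z=0$ we find

$$
\begin{aligned}
\int s^2d\mu(s)&=\int_0^1d\theta\;{\rm Tr}\left(\mathcal Ke^{-\theta t\mathcal D}\mathcal Ke^{-(1-\theta)t\mathcal D}\right)\le{\rm Tr}\left(\mathcal K^2e^{-t\mathcal D}\right)\\
&=\sum_{x,y}e^{-td_{xy}}\left[(H^2)_{xx}+(H^2)_{yy}-2H_{xx}H_{yy}\right]\le\frac{W^2}{2}Z(t).
\end{aligned}\tag{12}
$$

The first inequality is $v^\theta w^{1-\theta}\le\theta v+(1-\theta)w$, applied in the eigenbasis of $\mathcal D$. The second uses $(H^2)_{xx}\le W^2/4$ and the fact that the Gaussian kernel $e^{-t(u_x-u_y)^2}$ is positive semidefinite. We now put $z=-it$ in (10) and use $\cos ts\ge1-t^2s^2/2$. This gives

$$
1+\sum_je^{-tr_j}\ \ge\ {\rm Re}\,{\rm Tr}\,e^{-t(\mathcal D+i\mathcal K)}\ \ge\ \left(1-\frac{W^2t^2}{4}\right)Z(t).\tag{13}
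$$

The third step uses the fact that the eigenvalues of a single observable lie on a line. For $\beta>0$ let $b(s)=se^{-\beta s^2}$ and $B(s)=\sum_xb(s-u_x)$. A Gaussian integration yields

$$
\int b(s-u_x)\,b(s-u_y)\,ds=(1-\beta d_{xy})\,e^{-\beta d_{xy}/2}\int b(s)^2ds .\tag{14}
$$

For $s>u_N$ all the terms of $B(s)$ are positive, so that $B(s)^2\ge b(s-u_N)^2$. For $s<u_1$ they are all negative, so that $B(s)^2\ge b(s-u_1)^2$. Each of these two half-lines therefore contributes at least $\frac12\int b^2$ to $\int B^2$. Summing (14) over $x$ and $y$, we conclude that

$$
\sum_{x,y}(1-\beta d_{xy})\,e^{-\beta d_{xy}/2}\ge1 .\tag{15}
$$

Positive definiteness alone would give zero on the right. The extra unit is needed to offset the contribution of the stationary state to (13).

## III. Universal bound on the slowest rate

The cases $N=2$ and $N=3$ require only the first step. We may assume $g>0$ and choose the unit of time so that $g=1$. In (9) take $f(d)=d^2$ and $\ell(d)=3d-2$. Then $F=f-\chi$ equals $(1-d)(2-d)$ for $d\le2$ and vanishes for $d\ge2$. It is negative only for $1<d<2$, and its minimum is $F(3/2)=-1/4$.

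At most $N-1$ of the pairs $x<y$ can have $1<d_{xy}<2$. This is obvious for $N=2$. For $N=3$, the inequalities $d_{12}>1$ and $d_{23}>1$ imply $d_{13}>4$. Therefore

$$
{\sum}'F(d)=2(N-1)+2\sum_{x<y}F(d_{xy})\ge\tfrac32(N-1).\tag{16}
$$

The eigenvalues of $\mathcal K$ are the energy differences. For $N=2$ we have ${\rm Tr}\,\mathcal K^2=2W^2$. For $N=3$, with level spacings $v$ and $W-v$, we have ${\rm Tr}\,\mathcal K^2=2[v^2+(W-v)^2+W^2]\le4W^2$. Since all $r_j\ge1$, Eqs. (7) and (8) give

$$
{\sum}'F(d)\le{\sum}'d^2-\sum_j\chi(r_j)\le{\sum}'d^2-\sum_jr_j^2\le{\rm Tr}\,\mathcal K^2\le2(N-1)W^2 .\tag{17}
$$

Comparison with (16) shows that $W^2\ge3/4$, which is (4).

Suppose now that equality holds throughout (16) and (17). By (7), all the $\lambda_j$ are real. For $N=2$ we must have $d_{12}=3/2$. The three rates then add up to $2d_{12}=3$, and so $\lambda_1=\lambda_2=\lambda_3=1$. The converse is verified in section IV.

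For $N=3$, equality in (16) forces $d_{12}=d_{23}=3/2$ and $d_{13}=6$. Equality in Jensen's inequality requires $\chi$ to be affine on the convex hull of the eigenvalues of $\mathcal D$ present in each $e_j$. Hence each $e_j$ either lies in the eigenspace $d=6$ or is orthogonal to it, and this eigenspace is spanned by two of the $e_j$. By (6), $\mathcal K$ annihilates these two vectors. Thus $H$ commutes with $|1\rangle\langle3|$ and $|3\rangle\langle1|$, and so with $|1\rangle\langle1|$. The traceless part of this projector is then stationary, contrary to $g=1$. The inequality (4) is therefore strict for $N=3$.

For $N\ge4$ we replace the quadratic function by an exponential, which gives little weight to distant pairs of eigenvalues. Choose the unit of time so that $8W/7=1$, and take

$$
f(d)=e^{-d/2},\qquad\ell(d)=0.832-0.225\,d .\tag{18}
$$

The decimal coefficients in (18)–(25) are exact. We have $\ell(1)=0.607>e^{-1/2}$ and $\ell(2)=0.382>e^{-1}$, so (9) applies and $\chi=\ell$ on $[0,2]$. On $[0,1]$ the convex function $f-\ell$ is at most $f(0)-\ell(0)=0.168$. As $n$ is the number of rates below 1, Eq. (8) gives

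$$
\sum_jf(r_j)\le\sum_j\chi(r_j)+0.168\,n\le\sum_{x,y}\chi(d_{xy})-0.832+0.168\,n .\tag{19}
$$

We insert this into (13) at $t=1/2$, where $W^2t^2/4=49/1024<0.048$. The result is

$$
\sum_{x,y}\Phi(d_{xy})\le0.168\,(1+n),\qquad\Phi=0.952\,f-\chi .\tag{20}
$$

The Hamiltonian has now disappeared. The left side of (20) is the energy of $N$ points on a line interacting through the pair potential $\Phi$. We bound it from below by a positive definite minorant, as in the linear programming method for energy minimization [15]. Let

$$
\varphi(d)=0.099\,(1-2d)\,e^{-d}+0.004\,(1-d)\,e^{-d/2}.\tag{21}
$$

Equation (15) with $\beta=2$ and $\beta=1$ gives $\sum_{x,y}\varphi(d_{xy})\ge0.103$. We show next that $\Phi\ge\varphi$ on $[0,\infty)$. Since $\Phi(0)-\varphi(0)=0.017$ and there are $N$ terms with $x=y$, it will follow that

$$
0.103+0.017\,N\le0.168\,(1+n).\tag{22}
$$

This says that $n\ge(17N-65)/168>(N-4)/10$, which is (5).

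At each point $\chi$ equals either $\ell$ or $f$, and it equals $\ell$ on $[0,2]$. To prove $\Phi\ge\varphi$ it is therefore enough to establish

$$
p(d)\equiv(0.948+0.004\,d)\,e^{-d/2}+0.099\,(2d-1)\,e^{-d}-0.832+0.225\,d\ge0\tag{23}
$$

for $d\ge0$, and

$$
q(d)\equiv0.099\,(2d-1)\,e^{-d/2}+0.004\,(d-1)\ge0.048\tag{24}
$$

for $d\ge2$. Here $p=0.952f-\ell-\varphi$ and $q=-\varphi/f$.

For the first function we have

$$
\begin{aligned}
p'(d)&=0.225-(0.47+0.002\,d)\,e^{-d/2}+0.099\,(3-2d)\,e^{-d},\\
e^dp''(d)&=(0.233+0.001\,d)\,e^{d/2}+0.099\,(2d-5).
\end{aligned}\tag{25}
$$

The last expression is increasing, negative at $d=0$ and positive at $d=1$. Hence $p$ is concave up to some $d_0\in(0,1)$ and convex beyond it. From $e^{-0.7}=0.49658\ldots$ and $e^{-0.75}=0.472366\ldots$ one finds

$$
p'(1.4)<-0.004,\qquad0<p'(1.5)<0.0016,\qquad p(1.5)>0.0003 .
$$

The minimum of $p$ on $[d_0,\infty)$ thus lies in $[1.4,1.5]$. The tangent at $1.5$ shows that it exceeds $0.0003-0.00016>0$. On $[0,d_0]$ the function is concave and positive at both ends. This proves (23).

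The second function has $q'(d)=0.004+0.099\,(2.5-d)\,e^{-d/2}$. It is concave for $d\le4.5$ and convex for $d\ge4.5$. From $e^{-5.25}=0.005247\ldots$ and $e^{-5.5}=0.004086\ldots$ one finds

$$
-0.0002<q'(10.5)<0<q'(11),\qquad q(10.5)>0.0483 .
$$

The minimum on $[4.5,\infty)$ thus lies in $[10.5,11]$ and exceeds $0.0482$. Since also $q(2)>0.1$, concavity takes care of $[2,4.5]$. This proves (24) and completes the proof of the inequalities (4) and (5).

The bound (4) cannot be improved by a factor that vanishes as $N\to\infty$. A nonvanishing gap is expected from the study of random master equations [9], and it can be obtained from quantum expanders as follows. For independent Haar unitaries $U,V$ of size $M$, Hastings [16] proved that the map $X\mapsto\frac14(UXU^\dagger+U^\dagger XU+VXV^\dagger+V^\dagger XV)$ has a norm on traceless matrices that tends in probability to $\sqrt3/2$. As $4(1-\sqrt3/2)>1/2$, for every large $M$ there are $U,V$ such that

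$$
\|[U,Y]\|_2^2+\|[V,Y]\|_2^2\ge\tfrac12\|Y\|_2^2\qquad\text{whenever }{\rm Tr}\,Y=0 .\tag{26}
$$

Take $N=3M$, $\kappa=2$ and, in block form,

$$
A=\begin{pmatrix}0&0&0\\0&1&0\\0&0&2\end{pmatrix},\qquad
H=\begin{pmatrix}V+V^\dagger&1&U\\1&i(V-V^\dagger)&1\\U^\dagger&1&0\end{pmatrix},\tag{27}
$$

so that $W\le8$.

Suppose that $g\to0$ along a sequence of values of $M$. Let $X$ be a traceless eigenvector with $\|X\|_2=1$ and eigenvalue $g+i\omega$, where $|\omega|\le8$. All limits below are in the norm $\|\cdot\|_2$. Since $\langle X,\mathcal DX\rangle=g$, the off-diagonal blocks of $X$ tend to zero, and so does $[H,X]-\omega X$. Call $X_1,X_2,X_3$ the diagonal blocks of $X$. The off-diagonal blocks of $[H,X]-\omega X$ give $X_1-X_2\to0$, $X_2-X_3\to0$ and $[U,X_1]\to0$. Its third diagonal block gives $\omega\to0$, and the other two then give $[V,X_1]\to0$. The traceless matrix $Y=X_1+X_2+X_3$ has $\|Y\|_2^2\to3$ and violates (26). These systems therefore satisfy $g\ge cW$, with $c>0$ independent of $M$.

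A bound independent of $N$ also holds when $m$ commuting observables are measured with arbitrary couplings $\kappa_\nu$. The last term of (1) is then summed over $\nu$, and we claim that

$$
g<5mW .\tag{28}
$$

Now $d_{xy}=|u_x-u_y|^2$ with $u_x\in\mathbb R^m$, and Eqs. (8) and (13) hold unchanged. For $N=2$ the problem reduces to that of one observable, so let $N\ge3$. Choose units with $5mW=1$ and suppose that $g\ge1$. Take $t=1/W=5m$ and $f(d)=e^{-td}$, and let $\ell$ be the tangent to $f$ at $d=1$. Then $\chi\le f$ everywhere and $\chi(r_j)=f(r_j)$. Equations (8) and (13) give

$$
{\sum}'\,[f(d)-\chi(d)]\le Z/4 .\tag{29}
$$

On the other hand, the representation

$$
t^{m/2}Z(t)=(4\pi)^{-m/2}\int d^mk\;e^{-|k|^2/4t}\,\Big|\sum_xe^{ik\cdot u_x}\Big|^2\tag{30}
$$

shows that $t^{m/2}Z(t)$ is nondecreasing. Hence $\sum_{x,y}d_{xy}f(d_{xy})\le mZ/2t=Z/10$, and the pairs with $d_{xy}>1/2$ contribute at most $Z/5$ to $Z$. The term omitted in $\sum'f(d)$ is $1\le Z/3$, because $Z\ge N$. The terms of $\sum'f(d)$ with $d\le1/2$ therefore add up to at least $7Z/15$. For these terms $\chi/f=(1+v)e^{-v}<0.3$, since $v=t(1-d)\ge5/2$. The left side of (29) is thus larger than $0.7\times7Z/15>Z/4$. This contradiction proves (28).

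## IV. Optimal coupling in experiments on quantum Zeno effect

We return to the system treated in [3], namely two levels driven with Rabi frequency $\omega_R$ and detuning $\delta\omega$ while the occupancy of level 1 is measured. In the rotating frame

$$
H=\tfrac12(\omega_R\sigma_x+\delta\omega\,\sigma_z),\qquad A=|1\rangle\langle1|,\qquad W^2=\omega_R^2+\delta\omega^2 .\tag{31}
$$

Every two-level problem with $g>0$ takes this form after a change of basis, shifts of $H$ and $A$, and a rescaling of $\kappa$. The three eigenvalues solve

$$
\lambda^3-\kappa\lambda^2+\left(\frac{\kappa^2}{4}+W^2\right)\lambda-\frac{\kappa\,\omega_R^2}{2}=0 .\tag{32}
$$

At resonance they are $\kappa/2$ and $\kappa/4\pm\sqrt{\kappa^2/16-\omega_R^2}$. The gap is then largest at the critical coupling $\kappa_{crit}=4\omega_R$ of [3], where $g=W$.

The polynomial in (32) equals $(\lambda-g)^3$ exactly when $\kappa=3g$, $W^2=3g^2/4$ and $\omega_R^2=2g^2/3$. These conditions read

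$$
|\delta\omega|=\frac{\omega_R}{\sqrt8},\qquad\kappa=3\sqrt{\frac32}\;\omega_R\simeq0.92\,\kappa_{crit},\qquad g=\sqrt{\frac32}\;\omega_R=\frac{2}{\sqrt3}\,W .\tag{33}
$$

This shows that (4) is attained and completes the description of the equality case. The point (33) is the known third-order exceptional point of the Bloch equations [4]. By section III, no system of any finite size with the same $W$ relaxes faster under the measurement of one observable.

In the experiment [2] the drive had $\omega_R=\pi/(256\ {\rm ms})$. With a continuous probe, the optimum (33) would be at $|\delta\omega|\simeq4.3\ {\rm s}^{-1}$ and $\kappa\simeq45\ {\rm s}^{-1}$. There $1/g\simeq67$ ms, to be compared with $81$ ms at the resonant critical point. The constancy of the coupling is essential to the bound. Two projective pulses separated by a quarter of a resonant Rabi period turn every state into the maximally mixed one in a finite time.

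Although $g$ is an asymptotic rate, Eq. (4) constrains the evolution at all times. Equip the traceless Hermitian operators with the trace norm $\|\cdot\|_1$. The norm of the propagator of (1) on this space is at least its spectral radius $e^{-gt}$. The norm is attained at an extreme point of the unit ball, which is half the difference of two orthogonal pure states. For every $t$ there are therefore two orthogonal preparations whose evolved states satisfy

$$
\tfrac12\|\rho(t)-\rho'(t)\|_1\ge e^{-2Wt/\sqrt3}.\tag{34}
$$

Making all preparations indistinguishable to within a trace distance $\epsilon$ thus takes a time of at least $(\sqrt3/2W)\ln(1/\epsilon)$. The system (33), whose propagator decays as $O(t^2e^{-gt})$, attains this time to leading order as $\epsilon\to0$.

The same limit applies to selective measurements. By the equivalences of [3], $\rho(t)$ is the average of the projectors on the solutions of the quantum state diffusion equation. By convexity of the trace norm, (34) is then also a lower bound on the mean trace distance between the two selective states, however their noises are correlated. In the oscillator model of [3], $\kappa$ is proportional to the temperature and to the density of the environment. Within the Markovian description, no choice of these two quantities can overcome (34).

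Finally, the position of the fast regime can be estimated for any system with $g>0$. Let $X=A-({\rm Tr}A)/N$ and $\sigma^2=\|X\|_2^2/N$. The rates add up to $\sum_{x,y}d_{xy}=\kappa N^2\sigma^2$, so that $g\le\frac43\kappa\sigma^2$. This limits the relaxation at weak coupling.

At strong coupling the measured observable itself becomes slow, as a standard Dirichlet form estimate shows. Its integrated correlation time is $\tau=\langle X,Y\rangle/N\sigma^2$, where $Y=(\mathcal D+i\mathcal K)^{-1}X$ is Hermitian and $\langle X,Y\rangle=\langle Y,\mathcal DY\rangle$. Since $\mathcal DX=0$,

$$
N\sigma^2=|\langle\mathcal KX,Y\rangle|\le\sum_{x,y}|H_{xy}|\,|a_x-a_y|\,|Y_{xy}|\le\left(\frac{NW^2}{4}\right)^{1/2}\left(\frac{2N\sigma^2\tau}{\kappa}\right)^{1/2}.\tag{35}
$$

Hence $\tau\ge2\kappa\sigma^2/W^2$. The times $1/g$ and $\tau$ can therefore both be of order $1/W$ only if $\kappa$ is of order $W/\sigma^2$. For the resonant two-level system $\sigma^2=1/4$, and this scale equals $\kappa_{crit}$.

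## V. Conclusions

The competition between coherent motion and the continuous measurement of one observable has an exact optimum over all finite systems. The gap never exceeds $2W/\sqrt3$, and only the two-level system (33) reaches this value. With four or more levels the gap is below $8W/7$, and the number of modes slower than this grows at least linearly with $N$. The logarithmic growth allowed by general matrix perturbation theory does not occur, because the decoherence rates are squared distances between points on a line.

Two questions remain open. We have not determined the largest value of $g/W$ at fixed $N\ge3$. For $m$ commuting observables the bound (28) is independent of $N$, but we do not know whether any growth with $m$ is necessary.
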